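\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Ver}{Ver}

\title{On the telescopic complexity of algebraic K-theory of finite $K(n)$-local ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an associative ring spectrum $R$ with finitely many cells such that, at every prime and every height $n\ge 1$, the algebraic K-theory of $L_{K(n)}R$ has no telescopic complexity. Thus the Lichtenbaum--Quillen form of the red-shift conjecture is false for finite associative $K(n)$-local ring spectra. The proof carries the homology of a finitely presented metabelian group into K-theory through the fiber of the cyclotomic trace.
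\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Lichtenbaum--Quillen conjecture, now a theorem, says that the mod $p$ algebraic K-theory of a number field is $v_1$-periodic in high degrees. Waldhausen proposed to study K-theory one chromatic layer at a time \cite{Wal84}, and Ausoni and Rognes predicted that the same periodicity reappears in each layer, one height up \cite{AR02,AR08}. The purpose of this paper is to show that, for associative ring spectra, finiteness of the underlying spectrum does not imply this prediction at any positive height.

We use the following notion of height.

\begin{defin}[Baas--Dundas--Rognes {\cite[Def.~6.1]{BDR}}]
A spectrum $Y$ has \emph{telescopic complexity $m$} if the finite $p$-local spectra $V$ for which $V\wedge Y\to v_m^{-1}V\wedge Y$ is an isomorphism on homotopy groups in all large degrees are precisely those of type at least $m$.
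\end{defin}

Passing to the cofiber of a $v_m$-self map shows the following.
\begin{equation}\label{star}
\parbox{.85\textwidth}{If $Y$ has telescopic complexity $m$ for some $m$, then $V\wedge Y$ is bounded above for some nonzero finite $V$ of positive type.}
\end{equation}
Angelini-Knoll's computation of topological Hochschild homology of the connective $K(1)$-local sphere was directed at the next conjecture, which we give in the generality of the introduction to \cite{AK}.

\begin{conj}[Red-shift, Lichtenbaum--Quillen form]\label{conj}
Algebraic K-theory takes suitably finite $K(n)$-local ring spectra to spectra of telescopic complexity $n+1$.
\end{conj}

Much has been learned since. K-theory raises the chromatic height of a commutative ring spectrum by exactly one \cite{BSY,CMNN,LMMT,Yuan}. The finer Lichtenbaum--Quillen property holds for truncated Brown--Peterson spectra by Hahn--Wilson \cite{HW} and Angelini-Knoll \cite{AK26}, and for Morava K-theory by Angelini-Knoll--Hahn--Wilson \cite{AKHW}. The last two results concern rings which are only associative.

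For connective rings, nilpotent elements can destroy this property. For instance, Lee and Levy show that its cyclotomic version fails for the connective image of $J$ spectrum \cite{LL}. In the $K(n)$-local setting nilpotent elements need not be an obstruction. The mod $p$ homotopy of $L_{K(1)}\bS$ contains an exterior class, and yet Conjecture \ref{conj} holds for $L_{K(1)}\bS$ at large primes, by Burklund--Hahn--Levy--Schlank \cite{BHLS} and \cite{LL}. It survives there even though the companion descent conjecture of Ausoni and Rognes does not. One might therefore hope that, after $K(n)$-localization, finiteness alone is enough. To our knowledge no counterexample with finite underlying spectrum has been given. We construct one which works at all primes and heights at once.

\begin{thm}\label{main}
There is an $\mathbb{E}_1$-ring $R$, whose underlying spectrum is finite with cells only in dimensions $-1$, $0$ and $1$, with the following property. Let $p$ be a prime, let $n\ge1$, and let $A$ be an $\mathbb{E}_1$-ring with a ring map to a Morava K-theory of height $n$ at $p$. Let $V$ be a finite $p$-local spectrum of type $m\ge1$ whose lowest nonzero homotopy group is $\pi_dV$. Then for every $j\ge2$ the group
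\[ V_{d+j-1}K(A\wedge R) \]
has a subgroup which surjects onto an $\F_p$-vector space of dimension $p^{j-2}$. If $m\ge2$, this subgroup consists of $v_m$-power torsion.
\end{thm}

For $m=n+1$, the localization map in Conjecture \ref{conj} thus fails to be injective in every large degree, and the number of generators needed grows exponentially.

\begin{cor}\label{cor}
For every prime $p$ and every $n\ge1$, none of the spectra
\[ K(L_{K(n)}R),\quad K(L_{T(n)}R),\quad K(L_nR),\quad K(L_n^fR),\quad K(K(n)\wedge R) \]
has telescopic complexity $m$ for any $m$. The same holds for $K(A\wedge R)$ whenever $A$ is a commutative ring spectrum with $L_{T(n)}A\neq0$.
\end{cor}

Here $L_{K(n)}R$ is a dualizable $K(n)$-local spectrum, and $K(n)\wedge R$ has finite homotopy groups. The method also applies to the chromatic localizations of Waldhausen's K-theory of spaces. Let $\Gamma$ be Baumslag's finitely presented metabelian group, which is recalled in Section \ref{tori}.

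\begin{thm}\label{Athy}
Let $p$ be odd and $n\ge 1$. Let $X$ be a connected finite complex with fundamental group $\Gamma$, for example a closed $4$-manifold. Then $K(L_{K(n)}\bS\wedge\Sigma^\infty_+\Omega X)$ does not have telescopic complexity $m$ for any $m$.
\end{thm}

Our rings are not commutative, and this limits what we prove. The original formulation of Ausoni and Rognes \cite{AR08} asks for a commutative ring spectrum, and we neither prove nor disprove that version. Our results show that the commutativity hypothesis cannot be dropped, even for the localization of a finite spectrum.

We now outline the argument. By the theorem of Dundas, Goodwillie and McCarthy, the fiber $\Kinv$ of the cyclotomic trace of a connective ring depends only on $\pi_0$. The fiber for $\Sigma^\infty_+\Omega X$ therefore sees the homology of $\Gamma$, which is nonzero in all large degrees although $X$ is finite. To turn a homology class into a K-theory class, we multiply it by a nonzero class with vanishing trace. For Theorem \ref{main} that class comes from the unit of a Weyl algebra. We show that the products survive periodization by detecting them in polycyclic quotients of $\Gamma$. Finally, a localization sequence moves them into the K-theory of a finite ring.

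Several ingredients are borrowed. Writing a finitely presented algebra as a localization of a finite directed one is the idea of Neeman, Ranicki and Schofield \cite{NRS}. In derived form it is a smooth categorical compactification; see Efimov \cite{Efi}. The d\'evissage in Section \ref{special} follows Blumberg and Mandell \cite{BM08}. Examples of the poor behavior of K-theory and $\Kinv$ on nonconnective nilpotent extensions were given by Burklund--Levy \cite{BL} and Levy--Sosnilo \cite{LS}.

The rest of the paper has two parts. Section \ref{s2} constructs the ring $R$ and the class with vanishing trace. Section \ref{s3} constructs and detects the K-theory classes, and proves the results above.

\subsection{Notation and Conventions}
A \emph{ring} is an $\mathbb{E}_1$-ring spectrum, and we identify discrete rings with their Eilenberg--Mac Lane spectra. We write $\Perf(C)$ for the $\infty$-category of perfect $C$-modules. K-theory is nonconnective, so it takes a Verdier sequence up to idempotent completion to a fiber sequence \cite{BGT}. For a group or loop space $G$ we put $C[G]=C\wedge\Sigma^\infty_+G$. The reduced K-theory $\widetilde K(C[G])$ is the fiber of the split surjection $K(C[G])\to K(C)$.

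A \emph{Morava K-theory} at $p$ is allowed to have any residue field $k$ of characteristic $p$. All we use is that it is a ring with homotopy ring $k[v^{\pm1}]$, where $|v|$ is positive and even.

Throughout, $V$ is a nonzero finite $p$-local spectrum of positive type and $V_*Y=\pi_*(V\wedge Y)$. These groups are $p$-power torsion and are unchanged by $p$-completing $Y$. We write $TC$ for $p$-typical topological cyclic homology and $\Kinv$ for the fiber of the trace $K\to TC$. We use the following theorem.

\begin{thm}[Dundas--Goodwillie--McCarthy \cite{DGM}]\label{dgm}
For a connective ring $C$, the map $V\wedge\Kinv(C)\to V\wedge\Kinv(\pi_0C)$ is an equivalence.
\end{thm}

\section{Weyl algebras and finite models}\label{s2}

\subsection{The Weyl algebra over the sphere}
Let $W_1$ be obtained from the free ring on two generators $x,y$ of degree zero by attaching a cell which imposes $yx-xy=1$. A $W_1$-module is thus a spectrum with self maps $x,y$ and a nullhomotopy of $yx-xy-1$. Put $W_i=W_1^{\wedge i}$ and $W=W_4$.

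\begin{lem}\label{flat}
The spectrum $W_i$ is a wedge of copies of $\bS$, and $\pi_0W_i$ is the $i$-th Weyl algebra over $\Z$.
\end{lem}
\begin{proof}
It suffices to treat $i=1$. The homology of $W_1$ is that of the free differential graded ring $\Z\langle x,y,\rho\rangle$, where $|\rho|=1$ and $d\rho=yx-xy-1$. Define the \emph{shadow} of a word by replacing each $\rho$ with $yx$. Order shadows first by length and then lexicographically, with $y>x$. This gives an increasing filtration, and on the associated graded complex $d\rho=yx$.

Occurrences of $yx$ in a word cannot overlap. So the graded piece belonging to a shadow with $r$ occurrences is the $r$-th tensor power of the complex $\Z\xrightarrow{1}\Z$. It is acyclic unless $r=0$, that is, unless the shadow is $x^ay^b$. Hence $H_*(W_1;\Z)$ is free on the classes $x^ay^b$ in degree zero. Since $W_1$ is connective, the lemma follows.
\end{proof}

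The unit of a Weyl algebra is a commutator, so it vanishes in Hochschild homology. We need a version of this classical fact for $TC$.

\begin{prop}\label{divisible}
For every prime $p$, the unit class in $\pi_0TC(W)$ is divisible by $p$.
\end{prop}
\begin{proof}
We recall three facts about $TR(C)$ for a connective ring $C$; see \cite{HM,AN}.
\begin{enumerate}
\item $TC(C)$ is the fiber of $F-1\colon TR(C)\to TR(C)$.
\item $TR(C)$ is connective, and there is a cofiber sequence $TR(C)_{hC_p}\to TR(C)\to THH(C)$. On $\pi_0$ the first map is the Verschiebung $\Ver$, and $F\circ\Ver=p$.
\item There are unital products $TR(C)\wedge TR(C')\to TR(C\wedge C')$.
\end{enumerate}
The unit $1\in\pi_0TR(W_1)$ maps to the class of $yx-xy$ in $\pi_0THH(W_1)$, which is zero. So $1=\Ver(a)$ for some $a$, and $1=F(1)=pa$.

By (3), the map $\pi_*(TR(W_i)/p)\to\pi_*(TR(W_{i+1})/p)$ sends $b$ to $b\cdot1=p(b\cdot a)$. These groups are killed by $p^2$. Therefore
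\begin{equation}\label{twostep}
\pi_*(TR(W_i)/p)\longrightarrow\pi_*(TR(W_{i+2})/p)\quad\text{is zero for all }i\ge0.
\end{equation}
Let $u_i\in\pi_0(TC(W_i)/p)$ be the unit class. By \eqref{twostep} with $i=0$, the class $u_2$ maps to zero in $\pi_0(TR(W_2)/p)$. By (1), it is the boundary of a class $b\in\pi_1(TR(W_2)/p)$. By \eqref{twostep} with $i=2$, the class $b$ dies in $\pi_1(TR(W_4)/p)$. Hence $u_4=0$.
\end{proof}

\subsection{Finite models}
\begin{defin}\label{model}
A \emph{finite model} of a ring $\Lambda$ consists of a small idempotent complete stable $\infty$-category $\cP$, objects $P_1,\dots,P_N$ which generate it as a thick subcategory, and a finite set $\mathcal{S}$ of maps between the $P_i$. These are subject to two conditions.
\begin{enumerate}
\item Each mapping spectrum $\map(P_i,P_l)$ is a finite wedge of copies of $\bS$. It is $\bS$ if $i=l$, and it is zero if $i>l$.
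\item The idempotent completion of the quotient of $\cP$ by the cofibers of the maps in $\mathcal{S}$ is equivalent to $\Perf(\Lambda)$, in such a way that every $P_i$ maps to $\Lambda$.
\end{enumerate}
\end{defin}

Given finite models of $\Lambda$ and $\Lambda'$, we obtain one of $\Lambda\wedge\Lambda'$. Take $\cP\otimes\cP'$, the objects $P_i\otimes P'_l$ in lexicographic order, and the maps $s\otimes P'_l$ and $P_i\otimes s'$.

In the two examples below, $\cP$ is the category of compact objects in a category of diagrams, and the $P_i$ corepresent the evaluation functors. By the Neeman--Thomason localization theorem, condition (2) is checked by identifying the diagrams on which the maps in $\mathcal{S}$ act invertibly.

\begin{exm}\label{loop}
Let $X$ be a connected finite simplicial complex and let $Q$ be its poset of simplices. Consider functors from $Q$ to spectra. Each mapping spectrum between the corepresenting objects is $\bS$ or $0$, and a linear extension of $Q^{\mathrm{op}}$ gives the required order. Let $\mathcal{S}$ correspond to the set of all arrows of $Q$. A functor which inverts these is a local system on $X$, that is, an $\bS[\Omega X]$-module. As $X$ is connected, each evaluation functor is then equivalent to the forgetful functor. Thus $\bS[\Omega X]$ has a finite model.
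\end{exm}

\begin{exm}\label{weyl}
Consider diagrams consisting of spectra $N_0,N_1,N_2$, maps $x_i,y_i,z_i\colon N_{i-1}\to N_i$ for $i=1,2$, and nullhomotopies of
\[ z_2x_1-x_2z_1,\qquad z_2y_1-y_2z_1,\qquad y_2x_1-x_2y_1-z_2z_1. \]
Equivalently, such a diagram is a map $N_0^{\oplus3}\to N_1$ together with a map $\cofib(N_0^{\oplus3}\to N_1^{\oplus3})\to N_2$, where the cofiber is formed using the three relations. Evaluation at $2$, $1$ and $0$ is corepresented by the diagrams
\[ (0,0,\bS),\qquad(0,\bS,\bS^{\oplus3}),\qquad\bigl(\bS,\bS^{\oplus3},\cofib(\bS^{\oplus3}\to\bS^{\oplus9})\bigr). \]
The three relations involve disjoint sets of monomials, with coefficients $\pm1$. So the last cofiber is $\bS^{\oplus6}$, and condition (1) holds.

Let $\mathcal{S}$ correspond to $\{z_1,z_2\}$. When these maps are invertible, we use them to identify the three spectra. The first two nullhomotopies then identify $x_2$ with $x_1$ and $y_2$ with $y_1$. What remains is exactly a $W_1$-module structure. Thus $W_1$ has a finite model.
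\end{exm}

\begin{prop}\label{boundary}
Let $X$ be a connected finite complex. There is a ring $R_X$, whose underlying spectrum is finite with cells only in dimensions $-1$, $0$ and $1$, with the following property. For every ring $A$ there is a map of spectra
\[ \partial\colon\widetilde K\bigl((A\wedge W)[\Omega X]\bigr)\longrightarrow\Sigma K(A\wedge R_X) \]
which is injective on $V$-homotopy for every $V$.
\end{prop}
\begin{proof}
By Examples \ref{loop} and \ref{weyl}, the ring $W[\Omega X]$ has a finite model. Let $G\in\cP$ be the sum of the cofibers of the maps in $\mathcal{S}$. Let $R_X$ be its endomorphism ring, with the variance chosen so that $\Perf(R_X)$ is the thick subcategory generated by $G$. The assertion about cells follows from Definition \ref{model}(1).

Tensoring with $\Perf(A)$ preserves Verdier sequences up to idempotent completion. So we have a fiber sequence
\[ K(A\wedge R_X)\longrightarrow K(\Perf(A)\otimes\cP)\longrightarrow K\bigl((A\wedge W)[\Omega X]\bigr). \]
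The $P_i$ form a full exceptional collection, so by additivity the middle term is $K(A)^{\oplus N}$. By Definition \ref{model}(2), each summand maps to the third term by base change along the unit. This factors through the summand $K(A\wedge W)$, which is complementary to the reduced K-theory. The boundary map is therefore injective on the $V$-homotopy of the reduced summand.
\end{proof}

\section{Algebraic K-theory with coefficients in $V$}\label{s3}

\subsection{Specialization}\label{special}
Call a ring $E$ a \emph{test ring} if $\pi_*E=k[v^{\pm1}]$ as a graded ring, where $|v|$ is positive and even, and $k$ is a commutative regular Noetherian ring of finite Krull dimension. We write $e=\tau_{\ge0}E$. Morava K-theories and Lubin--Tate spectra are test rings.

\begin{lem}\label{sp}
Let $E$ be a test ring, and let $\Lambda$ be a ring whose underlying spectrum is a wedge of copies of $\bS$. Suppose that $B=k\otimes\pi_0\Lambda$ is Noetherian of finite global dimension. Then the truncation map $K(e\wedge\Lambda)\to K(B)$ factors through $K(E\wedge\Lambda)$.
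\end{lem}
\begin{proof}
We have $\pi_*(e\wedge\Lambda)=B[v]$ with $v$ central. Inverting $v$ gives a fiber sequence
\[ K(\mathcal T)\longrightarrow K(e\wedge\Lambda)\longrightarrow K(E\wedge\Lambda), \]
where $\mathcal T$ is the thick subcategory generated by $(e\wedge\Lambda)/v\simeq B$; see \cite{ABG}.

By the hypothesis on $B$, the category $\mathcal T$ consists of the modules with finitely many nonzero homotopy groups, each finitely generated over $B$. Restriction of scalars $\Perf(B)\to\mathcal T$ is exact for the bounded Postnikov $t$-structures, and it is an equivalence on their hearts, which are Noetherian. It therefore induces an equivalence $K(B)\simeq K(\mathcal T)$. In nonnegative degrees this is Barwick's theorem of the heart \cite{Bar}, and in negative degrees both sides vanish by \cite{AGH}.

It remains to show that the composite $K(B)\to K(e\wedge\Lambda)\to K(B)$ is null. It is induced by the $B$-bimodule $B\wedge_{e\wedge\Lambda}B$. This has two nonzero homotopy groups, in degrees $0$ and $|v|+1$. Since $v$ is central, each is the diagonal bimodule $B$. By additivity, the composite is $\mathrm{id}+(-1)^{|v|+1}\mathrm{id}=0$.
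\end{proof}

\subsection{Tori in Baumslag's group}\label{tori}
Let $M=\Z[t^{\pm1},(1+t)^{-1}]$ and $\Gamma=M\rtimes\Z^2$, where the generators of $\Z^2$ act by multiplication by $t$ and by $1+t$. Baumslag proved that $\Gamma$ is finitely presented \cite{Bau}.

Fix $j\ge2$. A tuple $\mu=(\mu_1,\dots,\mu_j)\in M^j$ defines a homomorphism $\Z^j\to\Gamma$, and hence a map $T^j\to B\Gamma$. The top cell of the torus splits off $\Sigma^\infty_+T^j\simeq(S^0\vee S^1)^{\wedge j}$. Restricting to it gives a class
\[ \tau_\mu\in\pi_j\Sigma^\infty_+B\Gamma, \]
which maps to zero under $B\Gamma\to *$.

Let $\cF_j$ be the set of integer polynomials $f=t^j+c_{j-1}t^{j-1}+\dots+c_0$ with
\[ f(0)=f(-1)=(-1)^j\qquad\text{and}\qquad0\le c_i<p\ \text{ for }2\le i\le j-1. \]
The two equations determine $c_0$ and $c_1$ from the other coefficients. So $\cF_j$ has $p^{j-2}$ elements.

For $f\in\cF_j$, multiplication by $t$ on $\Z[t]/f$ has determinant $(-1)^jf(0)=1$. Multiplication by $1+t$ has determinant $(-1)^jf(-1)=1$. Hence $M/f=\Z[t]/f\cong\Z^j$, and we obtain a poly-$\Z$ quotient
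\[ q_f\colon\Gamma\longrightarrow G_f=(M/f)\rtimes\Z^2. \]
Let $\det_f(\mu)\in\Z$ be the determinant of the images of $\mu_1,\dots,\mu_j$ in the basis $1,t,\dots,t^{j-1}$ of $M/f$.

\begin{lem}\label{schur}
The functions $f\mapsto\det_f(\mu)\bmod p$, for $\mu\in M^j$, span the space of all functions $\cF_j\to\F_p$.
\end{lem}
\begin{proof}
Suppose that the $\mu_i$ lie in $\Z[t]$. Then
\[ s_\mu(t_1,\dots,t_j)=\det\bigl(\mu_i(t_l)\bigr)\big/\det\bigl(t_l^{\,i-1}\bigr) \]
is a symmetric polynomial, and $\det_f(\mu)$ is its value at the roots of $f$. This is clear when the roots are distinct. It follows in general because both sides are polynomials in the coefficients of $f$.

Taking the $\mu_i$ to be powers of $t$ gives all Schur polynomials, and these span the symmetric polynomials over $\Z$. So every integer polynomial in $c_2,\dots,c_{j-1}$ is an integer combination of the functions $\det_f(\mu)$. Every function $\F_p^{j-2}\to\F_p$ is polynomial.
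\end{proof}

\begin{lem}\label{omega}
Let $Y$ be $H\Z$, or else a $p$-local spectrum with $p$ odd. For each $f\in\cF_j$ there is a map $\omega_f\colon\Sigma^\infty_+BG_f\wedge Y\to\Sigma^jY$ such that, for all $\mu$, its composite with $(q_f)_*\tau_\mu\wedge Y$ is multiplication by $\det_f(\mu)$.
\end{lem}
\begin{proof}
The space $BG_f$ is a $T^j$-bundle over $T^2$ with monodromy in $SL_j(\Z)$. Its zero section has an oriented normal bundle $\nu$. Consider the collapse map to the Thom space $\mathrm{Th}(\nu)$. On a fiber $T^j$, it is a map of degree one onto the bottom cell $S^j$. The map of tori defined by $\mu$ and $q_f$ has degree $\det_f(\mu)$. So $(q_f)_*\tau_\mu$ maps to $\det_f(\mu)$ times the bottom cell.

For $Y=H\Z$, compose with the Thom class. For $p$ odd, note that $\mathrm{Th}(\nu)$ has free homology, concentrated in degrees $j$, $j+1$ and $j+2$. Since $\pi_1\bS_{(p)}=0$, its bottom cell splits off stably at $p$, and we compose with a retraction.
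\end{proof}

\subsection{Lifting and detecting the classes}
Fix a connected finite complex $X$ with $\pi_1X=\Gamma$. Both of our theorems follow from the next proposition, which takes the following input.
\begin{enumerate}
\item[(a)] A test ring $E$ and a ring $U\in\{\bS,W\}$. We put $D=k\otimes\pi_0U$.
\item[(b)] A connective ring $C$ with a ring map $C\to e\wedge U$.
\item[(c)] A map $K(D)\to Y$, with $Y$ as in Lemma \ref{omega}.
\item[(d)] A class $z\in V_dK(C)$ whose trace in $V_dTC(C)$ is zero and whose image $\bar z\in V_dY$ is nonzero.
\end{enumerate}

\begin{prop}\label{core}
Given \textup{(a)--(d)} and $j\ge2$, there are classes
\[ \tilde c_\mu\in V_{d+j}\widetilde K(C[\Omega X]),\qquad\mu\in M^j, \]
in the image of $V_{d+j}\Kinv(C[\Omega X])$, with the following property. For every factorization
\[ C[\Omega X]\longrightarrow C'\longrightarrow(E\wedge U)[\Gamma] \]
of the natural ring map, the subgroup of $V_{d+j}K(C')$ generated by the images of the $\tilde c_\mu$ surjects onto an $\F_p$-vector space of dimension $p^{j-2}$.
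\end{prop}
\begin{proof}
We first construct the classes. Let $c_\mu\in V_{d+j}\widetilde K(C[\Gamma])$ be the image of $\tau_\mu\wedge z$ under the assembly map
\[ \Sigma^\infty_+B\Gamma\wedge K(C)\longrightarrow K(C[\Gamma]). \]
Assembly commutes with the cyclotomic trace, so $c_\mu$ has trace zero. It therefore lifts to $V_{d+j}\Kinv(C[\Gamma])$, and we may choose the lift in the reduced summand.

The map $C[\Omega X]\to C[\Gamma]$ is an isomorphism on $\pi_0$. By Theorem \ref{dgm}, it induces an isomorphism on $V_*\Kinv$. So our lift comes from the reduced part of $V_{d+j}\Kinv(C[\Omega X])$. Let $\tilde c_\mu$ be the image of that class in K-theory. By construction, $\tilde c_\mu$ maps to $c_\mu$.

Now suppose that an integer combination $\sum a_\mu\tilde c_\mu$ dies in $V_*K(C')$, and let $f\in\cF_j$. Then $\sum a_\mu c_\mu$ dies in $V_*K(E\wedge U[G_f])$.

The ring $D$ is $k$ or a Weyl algebra over $k$, and $D[G_f]$ is an iterated skew Laurent extension of $D$. So both are Noetherian of finite global dimension. By Lemma \ref{flat}, the spectrum $U[G_f]$ is a wedge of copies of $\bS$. Lemma \ref{sp} therefore applies with $\Lambda=U[G_f]$. It shows that $\sum a_\mu c_\mu$ dies in $V_*K(D[G_f])$.

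For a regular Noetherian ring and a poly-$\Z$ group, Waldhausen proved that the assembly map is an equivalence \cite[\S\S17--19]{Wal78}. In our case this says that
\[ \Sigma^\infty_+BG_f\wedge K(D)\simeq K(D[G_f]). \]
By naturality of assembly, $\sum a_\mu\,(q_f)_*\tau_\mu\wedge\bar z$ is zero in $V_*(\Sigma^\infty_+BG_f\wedge Y)$. Applying $\omega_f$ gives
\[ \Bigl(\sum a_\mu\det\nolimits_f(\mu)\Bigr)\,\bar z=0. \]
The class $\bar z$ is nonzero and has $p$-power order. Hence $\sum a_\mu\det_f(\mu)\equiv0\bmod p$ for every $f\in\cF_j$.

Consequently, sending the image of $\tilde c_\mu$ to the function $f\mapsto\det_f(\mu)\bmod p$ gives a well-defined homomorphism from the subgroup in question to $\F_p^{\cF_j}$. It is surjective by Lemma \ref{schur}.
\end{proof}

\subsection{Proofs of the main results}
Let $R=R_X$ be the ring of Proposition \ref{boundary}. It does not depend on $p$, $n$, $A$ or $V$.

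\begin{proof}[Proof of Theorem \ref{main}]
Let $A\to E$ be a ring map to a Morava K-theory with residue field $k$. Take $C=U=W$. Then $D$ is a Weyl algebra over $k$, hence a Noetherian domain. The rank over its skew field of fractions defines a map $K(D)\to Y=H\Z$ which preserves the unit class.

The group $\pi_dV\cong H_d(V;\Z)$ is a nonzero finite $p$-group. Choose an element $w$ of order $p$ in it, and let $z\in V_dK(W)$ be the image of $w$ under the unit $\bS\to K(W)$. Then $\bar z$ is the Hurewicz image of $w$, which is nonzero. By Proposition \ref{divisible}, the unit of $\pi_0TC(W)$ has the form $pb$. So the trace of $z$ is
\[ (pb)\wedge w=b\wedge(pw)=0. \]
Thus (a)--(d) hold.

Apply Proposition \ref{core} with $C'=(A\wedge W)[\Omega X]$. We obtain a subgroup of $V_{d+j}\widetilde K(C')$ which surjects onto a vector space of dimension $p^{j-2}$. By Proposition \ref{boundary}, the map $\partial$ embeds it in $V_{d+j-1}K(A\wedge R)$.

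Finally, this subgroup lies in the image of a map of spectra out of
\[ V\wedge\Kinv(W[\Omega X])\simeq V\wedge\Kinv(\pi_0W[\Gamma]), \]
which is obtained by smashing with $V$. The spectrum $\Kinv(\pi_0W[\Gamma])$ is a $K(\Z)$-module. For $m\ge2$, the ring $K(\Z)$ is $K(m)$-acyclic by Mitchell \cite{Mit}, and therefore $T(m)$-acyclic \cite[Lem.~2.3]{LMMT}. So every class in the subgroup is killed by a power of the $v_m$-self map of $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $R$ is finite, we have $LR\simeq L\bS\wedge R$ for each of the four localizations $L$. Since $K(n)$ is $L$-local, there is a ring map $L\bS\to K(n)$.

A commutative ring spectrum $A$ with $L_{T(n)}A\ne0$ maps to a Lubin--Tate spectrum of height $n$, by the chromatic Nullstellensatz \cite{BSY}. That spectrum maps in turn to a Morava K-theory by a map of $\mathbb{E}_1$-rings.

In every case Theorem \ref{main} shows that $V\wedge K(A\wedge R)$ is unbounded above for all $V$. Now apply \eqref{star}.
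\end{proof}

\begin{proof}[Proof of Theorem \ref{Athy}]
Let $E$ be the Lubin--Tate spectrum of a height $n$ formal group over $\F_p$, so that $k=\Z_p[[u_1,\dots,u_{n-1}]]$. Take $U=\bS$, $C=\bS_p$ and $Y=K(k)_{(p)}$. By \eqref{star}, it suffices to prove unboundedness for $V=V'\wedge V(1)$, where $V'$ is any nonzero finite $p$-local spectrum and $V(1)=\bS/(p,v_1)$.

We recall two facts, both after $p$-completion. First, $K(\Z_p)$ is the connective cover of $TC(\Z_p)$, with cofiber $\Sigma^{-1}H\Z_p$ \cite{HM}. Second, $TC(\Z_p)$ is the wedge of a connective spectrum and $\Sigma^{-1}\ell_p$, where $\ell_p$ is the connective Adams summand; this is due to B\"okstedt and Madsen \cite{BoM}, see also \cite{BM19}.

The image of $V_*TC(\Z_p)$ in $V_*\Sigma^{-1}H\Z_p$ is therefore the image of $V_*\Sigma^{-1}\ell_p$. We have
\[ V(1)\wedge\ell_p\simeq H\F_p\qquad\text{and}\qquad V(1)\wedge H\Z_p\simeq H\F_p\vee\Sigma^{2p-1}H\F_p. \]
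So $V_*\ell_p$ is finite and has smaller order than $V_*H\Z_p$, and the map is not surjective. It follows that some class in $V_d\Kinv(\Z_p)$, for some $d$, has nonzero image in $V_dK(\Z_p)$.

By Theorem \ref{dgm}, this class lifts to $V_d\Kinv(\bS_p)$. Let $z$ be its image in $V_dK(\bS_p)$. Then $z$ has trace zero. Also $\bar z\neq0$, because $\Z_p$ is a retract of the ring $k$.

Proposition \ref{core}, applied with $C'=(L_{K(n)}\bS)[\Omega X]$, now shows that $V_{d+j}K(C')\ne0$ for all $j\ge2$.
\end{proof}

\begin{rem}
For $V$ of type $n+1$, all the classes constructed above die in the $v_{n+1}$-telescope. Our results therefore say nothing about whether the localization map is surjective in high degrees. The construction depends on a finitely presented group which contains free abelian subgroups of every rank. This has no counterpart among finitely generated abelian groups, and we do not know whether a dualizable \emph{commutative} $K(n)$-local ring spectrum can violate Conjecture \ref{conj}.
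\end{rem}

\begin{thebibliography}{99}
\bibitem{AK} G. Angelini-Knoll, \emph{On topological Hochschild homology of the $K(1)$-local sphere}, J. Topol. 14 (2021).
\bibitem{AK26} G. Angelini-Knoll, \emph{Syntomic cohomology of truncated Brown--Peterson spectra}, arXiv:2602.14380.
\bibitem{AKHW} G. Angelini-Knoll, J. Hahn and D. Wilson, \emph{Syntomic cohomology of Morava K-theory}, preprint, 2024.
\bibitem{ABG} B. Antieau, T. Barthel and D. Gepner, \emph{On localization sequences in the algebraic K-theory of ring spectra}, J. Eur. Math. Soc. 20 (2018).
\bibitem{AGH} B. Antieau, D. Gepner and J. Heller, \emph{K-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).
\bibitem{AN} B. Antieau and T. Nikolaus, \emph{Cartier modules and cyclotomic spectra}, J. Amer. Math. Soc. 34 (2021).
\bibitem{AR02} C. Ausoni and J. Rognes, \emph{Algebraic K-theory of topological K-theory}, Acta Math. 188 (2002).
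\bibitem{AR08} C. Ausoni and J. Rognes, \emph{The chromatic red-shift in algebraic K-theory}, in Guido's book of conjectures, Monogr. Enseign. Math. 40, 2008.
\bibitem{BDR} N. Baas, B. Dundas and J. Rognes, \emph{Two-vector bundles and forms of elliptic cohomology}, London Math. Soc. Lecture Note Ser. 308, 2004.
\bibitem{Bar} C. Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. 151 (2015).
\bibitem{Bau} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972).
\bibitem{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. 17 (2013).
\bibitem{BM08} A. Blumberg and M. Mandell, \emph{The localization sequence for the algebraic K-theory of topological K-theory}, Acta Math. 200 (2008).
\bibitem{BM19} A. Blumberg and M. Mandell, \emph{The homotopy groups of the algebraic K-theory of the sphere spectrum}, Geom. Topol. 23 (2019).
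\bibitem{BoM} M. B\"okstedt and I. Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque 226 (1994).
\bibitem{BHLS} R. Burklund, J. Hahn, I. Levy and T. Schlank, \emph{K-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.
\bibitem{BL} R. Burklund and I. Levy, \emph{On the K-theory of regular coconnective rings}, arXiv:2112.14723.
\bibitem{BSY} R. Burklund, T. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.
\bibitem{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel, \emph{Descent and vanishing in chromatic algebraic K-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
\bibitem{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic K-theory}, Springer, 2013.
\bibitem{Efi} A. Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}, Invent. Math. 222 (2020).
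\bibitem{HW} J. Hahn and D. Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. 196 (2022).
\bibitem{HM} L. Hesselholt and I. Madsen, \emph{On the K-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem{LMMT} M. Land, A. Mathew, L. Meier and G. Tamme, \emph{Purity in chromatically localized algebraic K-theory}, J. Amer. Math. Soc. 37 (2024).
\bibitem{LL} D. J. Lee and I. Levy, \emph{Topological Hochschild homology of the image of $j$}, arXiv:2307.04248.
\bibitem{LS} I. Levy and V. Sosnilo, \emph{$c$-structures and trace methods beyond connective rings}, arXiv:2509.14774.
\bibitem{Mit} S. Mitchell, \emph{The Morava K-theory of algebraic K-theory spectra}, K-Theory 3 (1990).
\bibitem{NRS} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004).
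\bibitem{Wal78} F. Waldhausen, \emph{Algebraic K-theory of generalized free products}, Ann. of Math. 108 (1978).
\bibitem{Wal84} F. Waldhausen, \emph{Algebraic K-theory of spaces, localization, and the chromatic filtration of stable homotopy}, Lecture Notes in Math. 1051, 1984.
\bibitem{Yuan} A. Yuan, \emph{Examples of chromatic redshift in algebraic K-theory}, arXiv:2111.10837.
\end{thebibliography}
\end{document}
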